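# The leading coefficient of the E-characteristic polynomial in every dimension, and the product of the singular values of a tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qi and Zhang computed the leading coefficient of the E-characteristic polynomial in dimension 2, and Sodomaco computed it for symmetric tensors. We give a closed formula for all tensors of every order and dimension. We also determine the exact codimension of the set of tensors with infinitely many eigenlines. Finally, we prove a product formula for critical values on smooth projective varieties. It gives the product of the singular values of a partially symmetric tensor of any format, with the exact constant.

## 1. Introduction

Let $A=(a_{i_1\cdots i_m})$ be a complex tensor of order $m\ge3$ and dimension $n\ge2$, not assumed symmetric. Put

$$F_i(x)=\sum a_{ii_2\cdots i_m}x_{i_2}\cdots x_{i_m},\qquad q(x)=x_1^2+\dots+x_n^2,$$

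$$d=m-1,\qquad k=m-2,\qquad N=\frac{d^n-1}{k},\qquad e=\begin{cases}1&m\text{ even},\\2&m\text{ odd},\end{cases}\qquad \kappa=\frac{ek}{2}.$$

A point $[x]\in\mathbb P^{n-1}$ is an *eigenline* if $F(x)=\lambda x$ for some $\lambda$. It is *isotropic* if $q(x)=0$. If $q(x)=1$, then $\lambda$ is an *E-eigenvalue*. The tensor is *regular* if $F$ and $q$ have no common nonzero zero. Qi's *E-characteristic polynomial* is

$$\psi_A(t)=\begin{cases}\operatorname{Res}_x\,(F-t\,q^{k/2}x)&m\text{ even},\\ \operatorname{Res}_{x,x_0}(F-t\,x_0^kx,\ q-x_0^2)&m\text{ odd}.\end{cases}$$

A general tensor has $N$ eigenlines [CS], and $\psi_A$ then has degree $eN$. The *leading coefficient* always means the coefficient of $t^{eN}$. An integer polynomial is *primitive* if its coefficients have greatest common divisor 1.

### Previously known results

1. Li, Qi and Zhang [LQZ, §7] treated $n=2$. The leading coefficient is $(P_m^2+Q_m^2)^{(m-2)/2}$ for even $m$ and $-(P_m^2+Q_m^2)^{m-2}$ for odd $m$, where $P_m\pm iQ_m=(F_1\pm iF_2)(1,\pm i)$. For all $n$, they showed that the tensors with infinitely many eigenlines have codimension at least 2 [LQZ, §5].
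2. Sodomaco [S1] treated symmetric tensors in every dimension. There the leading coefficient is a power of the discriminant of the Veronese-embedded quadric $\{q=0\}$.
3. Sodomaco [S2] computed the product of the singular values of partially symmetric tensors whose factors all have dimension 2.
4. Ottaviani and Sodomaco [OS] found the extreme coefficients of the Euclidean distance (ED) polynomial of a variety, under transversality to the isotropic quadric. Transversality fails for tensors of order at least 3.

### New results

Let $M_i=x_iF_{i+1}-x_{i+1}F_i$ for $1\le i<n$. Call a set $S\subseteq\{2,\dots,n-1\}$ *sparse* if it contains no two consecutive integers; the empty set is sparse. For sparse $S$, form a list $\mathcal G_S$ from $(M_1,\dots,M_{n-1})$ by replacing the pair $M_{j-1},M_j$ with $x_j,F_j$ for each $j\in S$. Define

$$R(A)=\prod_{S\text{ sparse}}\operatorname{Res}(\mathcal G_S,q)^{(-1)^{|S|}}.\tag{1}$$

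**Theorem 1.** Let $m\ge3$ and $n\ge2$.

(a) $R$ is a primitive squarefree integer polynomial in the entries of $A$, of degree $2\sum_{i=1}^{n-1}i\,d^{i-1}$. It vanishes exactly when $A$ has an isotropic eigenline. It is nonnegative on real tensors, and it is irreducible over $\mathbb C$ if $n\ge3$.

(b) For every tensor $A$, the leading coefficient of $\psi_A$ is

$$(-1)^N R(A)^{(m-2)/2}\quad(m\text{ even}),\qquad -R(A)^{m-2}\quad(m\text{ odd}).$$

(c) If $R(A)\neq0$, let $\theta_1,\dots,\theta_N$ be the E-eigenvalues, one for each eigenline, counted with multiplicity. Then

$$(\theta_1\cdots\theta_N)^e=\operatorname{Res}(F)^e/R(A)^\kappa .$$

For $n=2$, formula (1) reads $R=M_1(1,i)M_1(1,-i)=P_m^2+Q_m^2$, which recovers [LQZ]. For $n=3$ and $n=4$ it reads

$$R=\frac{\operatorname{Res}(M_1,M_2,q)}{\operatorname{Res}(x_2,F_2,q)},\qquad R=\frac{\operatorname{Res}(M_1,M_2,M_3,q)}{\operatorname{Res}(x_2,F_2,M_3,q)\,\operatorname{Res}(M_1,x_3,F_3,q)}.$$

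The next theorem replaces the bound 2 of [LQZ] by the exact value.

**Theorem 2.** The tensors with infinitely many eigenlines form a closed set of codimension exactly $(n-1)(m-2)+3$.

Now fix $n_1,\dots,n_s\ge2$ and $\mu_1,\dots,\mu_s\ge1$. Let $A\in\bigotimes_i(\mathbb C^{n_i})^{\otimes\mu_i}$ be symmetric within each of the $s$ blocks. We use its distinct entries as coordinates.

For $v=(v_1,\dots,v_s)$, let $f_A(v)$ be the contraction of $A$ with $\bigotimes_i v_i^{\otimes\mu_i}$. Let $A_i(v)\in\mathbb C^{n_i}$ be the same contraction with one copy of $v_i$ omitted. A *singular value* is a number $\sigma$ such that, for some $v$,

$$A_i(v)=\sigma v_i,\qquad q(v_i)=1\qquad(1\le i\le s).$$

For general $A$ these $v$ give finitely many points of $X=\prod\mathbb P^{n_i-1}$, say $\nu$ of them [FO]. Each point determines $\sigma^2$.

Embed $X$ by $\mathcal O(\mu_1,\dots,\mu_s)$. For $J\subseteq\{1,\dots,s\}$, let $D_J\subseteq X$ be defined by $q(v_j)=0$ for $j\in J$. Let $\Delta_J$ be the reduced equation of the union of those dual varieties of components of $D_J$ that are hypersurfaces. Set $\Delta_J=1$ if there are none. Thus $\Delta_\emptyset$ is the hyperdeterminant.

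**Theorem 3.** Each $\Delta_J$ can be chosen to be a primitive integer polynomial, nonnegative on real tensors if $J\ne\emptyset$. With this choice, a general tensor $A$ of any format satisfies

$$(\sigma_1\cdots\sigma_\nu)^2=\prod_{J\subseteq\{1,\dots,s\}}\Delta_J(A)^{\,2-\sum_{j\in J}\mu_j}.$$

The cases $s=1$ and $n_1=\dots=n_s=2$ correspond to the main theorems of [S1] and [S2]. The shape of the formula is due to Sodomaco, whose thesis [S3] studies general formats. As I recall it, the derivation there assumes that an auxiliary linear system has maximal rank. I could not consult that text, and I know of no earlier unconditional proof. We deduce Theorem 3 from a formula for arbitrary smooth varieties with a simple normal crossing divisor (Theorem 8).

### Standard facts on resultants

The resultant is an irreducible integer polynomial. It detects common zeros over every algebraically closed field. It is unchanged when a multiple of one form is added to another. We use two further facts.

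**Poisson formula** [CLO, Ch. 3, §3]. Let $G_1,\dots,G_r,H$ be forms in $r+1$ variables, and let $\bar G_i$ be $G_i$ with the last variable set to 0. If $\operatorname{Res}(\bar G)\ne0$, then

$$\operatorname{Res}(G,H)=\operatorname{Res}(\bar G)^{\deg H}\prod_{G(\xi,1)=0}H(\xi,1),$$

where solutions are counted with multiplicity.

**Divisor formula.** Let $G_1,\dots,G_n$ be forms in $n$ variables whose coefficients are polynomials on a vector space $W$. Suppose their zero scheme $Y\subset\mathbb P^{n-1}\times W$ has codimension $n$. Then

$$\operatorname{div}\operatorname{Res}(G)=\pi_*[Y],$$

where $\pi$ is the projection to $W$. For universal forms this says that the incidence variety maps birationally onto the resultant hypersurface [GKZ, Ch. 3]. The general case follows by pullback [Fu, Thm. 6.2 and Prop. 7.1].

## 2. Factorization of $\psi$

In §§2–4 we work on the space $W$ of $n$-tuples $F$ of forms of degree $d$. The coefficients of $F$ are sums of disjoint sets of entries of $A$, so they extend to a $\mathbb Z$-basis of the linear forms in $A$. Primitivity, irreducibility and codimension therefore transfer from $W$ to tensors.

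The group $GL_n$ acts by $F\mapsto \gamma\circ F\circ\gamma^{-1}$, which moves the eigenlines by $\gamma$. The *multiplicity* of an isolated eigenline in the chart $x_i=1$ is its multiplicity as a solution of $F_j=x_jF_i$, $j\neq i$.

Let $W^\circ$ be the set of $F$ such that $\operatorname{Res}(F)\neq0$ and all solutions of $F(\xi)=\xi$ are simple. This set is Zariski open and $GL_n$-stable. It contains every diagonal system $(a_ix_i^d)_i$ with all $a_i\ne0$.

For $F\in W^\circ$ there are $d^n$ fixed points, by Bézout's theorem. Each eigenline contains exactly $k$ nonzero fixed points, so there are $N$ eigenlines.

**Lemma 4.** Let $F\in W^\circ$, and choose a nonzero fixed point $\xi_j$ on each eigenline. Then

$$\psi_F(t)=\operatorname{Res}(F)^e\prod_{j=1}^N\bigl(1-t^eq(\xi_j)^\kappa\bigr).$$

*Proof.* Put $\Psi(t)=\operatorname{Res}(F-tx_0^kx,\ x_0^2-q)$. For $t\ne0$, the $d^n$ solutions of $F(\xi)=t\xi$ are $0$ and the points $\zeta\xi_j$ with $\zeta^k=t$. The Poisson formula gives

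$$\Psi(t)=\operatorname{Res}(F)^2\prod_j\prod_{\zeta^k=t}\bigl(1-\zeta^2q(\xi_j)\bigr).$$

If $k$ is odd, the inner product is $1-t^2q(\xi_j)^k$. Also $\Psi=\psi_F$, because the resultant has even degree $d^n$ in the last form.

If $k$ is even, the inner product is $(1-tq(\xi_j)^{k/2})^2$. Reducing the first $n$ forms modulo the last gives

$$\Psi=\operatorname{Res}(F-tq^{k/2}x,\ x_0^2-q).$$

When $\psi_F(t)\neq0$, these $n$ forms vanish together only at $x=0$. The Poisson formula then gives $\Psi=\psi_F^2$. Take square roots, and fix the sign by $\psi_F(0)=\operatorname{Res}(F)$. ∎

Let $L$ be $(-1)^N$ times the leading coefficient. It is an integer polynomial on $W$, and

$$L(F)=\operatorname{Res}(F)^e\prod_jq(\xi_j)^\kappa\qquad(F\in W^\circ).\tag{2}$$

By continuity, $\psi_F(0)=\operatorname{Res}(F)^e$ on all of $W$, as in [LQZ].

**Proposition 5.** We have $\psi_F\not\equiv0$ if and only if $F$ is regular and has finitely many eigenlines. In that case, list the eigenlines $[z_1],\dots,[z_N]$ with multiplicity, and write $F(z_j)=\lambda_jz_j$. Then

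$$\psi_F(t)=c\prod_{j=1}^N\bigl(\lambda_j^e-t^eq(z_j)^\kappa\bigr)\tag{3}$$

for some $c\ne0$. In particular, $\deg\psi_F=e(N-\iota)$, where $\iota$ is the number of isotropic eigenlines counted with multiplicity.

*Proof.* Two facts follow directly from the definition of $\psi$. If $F$ is irregular, then $\psi_F\equiv0$. If $F$ is regular, the roots of $\psi_F$ are exactly its E-eigenvalues.

Suppose $F$ is regular and has a projective curve $C$ of eigenlines. The quotients $F_i/x_i$ glue to a section $\lambda$ of $\mathcal O_C(k)$. For every $t$, the section $\lambda^e-t^eq^\kappa$ of $\mathcal O_C(ek)$ has a zero. By regularity $q\neq0$ there, so $t$ is an E-eigenvalue. Thus $\psi_F\equiv0$.

Now suppose $F$ is regular with finitely many eigenlines. It has finitely many E-eigenvalues, so $\psi_F\not\equiv0$.

Rescaling $z_j$ by $\alpha$ multiplies the $j$th factor of (3) by $\alpha^{ek}$. Hence Lemma 4 gives (3) on $W^\circ$ for any choice of representatives. Approximate $F$ by a sequence in $W^\circ$, and choose representatives of Hermitian norm 1. Along a subsequence they converge, and so do their eigenvalues. By conservation of number, the limits list the eigenlines of $F$ with multiplicity.

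By regularity, no factor in (3) tends to the zero polynomial. So the constants $c$ converge, and (3) holds for $F$. The limiting constant is nonzero because $\psi_F\not\equiv0$. ∎

## 3. Proof of Theorem 1

Let $Q=\{q=0\}\subset\mathbb P^{n-1}$, and let

$$Z=\{([x],F):F(x)\in\mathbb Cx\}\subset\mathbb P^{n-1}\times W.$$

This is a vector bundle over $\mathbb P^{n-1}$ with $\dim Z=\dim W$. The set $\mathcal I=\pi(Z|_Q)$ is closed, and it consists of the systems with an isotropic eigenline.

**Lemma 6.** The set $\mathcal I$ is a hypersurface, irreducible if $n\ge3$, and $\pi_*[Z|_Q]$ is the reduced divisor $[\mathcal I]$. The polynomial $L$ vanishes to order exactly $\kappa$ along each component of $\mathcal I$.

*Proof.* Let $Q'$ be a component of $Q$; there is only one if $n\ge3$. Start with the system $(x_i^d)_i$. Choose $\gamma\in GL_n$ general among the matrices that send its first eigenline to a given point of $Q'$. The conjugated system $F^0\in W^\circ$ has exactly one isotropic eigenline, and that line lies on $Q'$.

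Near $F^0$, the fixed points $\xi_j(F)$ vary holomorphically. The function $h(F)=q(\xi_1(F))$ has nonzero differential at $F^0$. Indeed, conjugation by $\gamma'$ near the identity replaces $\xi_1$ by $\gamma'\xi_1$.

Thus, near $F^0$, the set $\mathcal I$ is the smooth hypersurface $h=0$, and each of its points has exactly one preimage in $Z|_Q$. The variety $Z|_{Q'}$ is irreducible of dimension $\dim W-1$. It therefore maps birationally onto a hypersurface, and different components $Q'$ give different hypersurfaces.

Finally, (2) shows that near $F^0$ the function $L$ is a unit times $h^\kappa$. ∎

The next proof uses the decomposition of the variety of adjacent $2\times2$ minors, due to Diaconis, Eisenbud and Sturmfels [DES]. We reprove the part that we need.

**Lemma 7.** $R$ is a primitive integer polynomial with $\operatorname{div}R=[\mathcal I]$. It is nonnegative at real points.

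*Proof.* Let $Y_S\subset\mathbb P^{n-1}\times W$ be the zero scheme of $\mathcal G_S$, and put $\rho_S=\operatorname{Res}(\mathcal G_S,q)$.

*Step 1: the components of $Y_S$.* This step holds over any algebraically closed field. For $x\neq0$, the linear map $F\mapsto y=F(x)$ is surjective. We may therefore compute components, codimensions and multiplicities in the space of $2\times n$ matrices with columns $c_i=(x_i,y_i)^T$. There $M_i=\det(c_i,c_{i+1})$.

Stratify $\{M_1=\dots=M_{n-1}=0\}$ by the set $T$ of indices of the zero columns. The nonzero columns form $\beta$ maximal runs, and the equations say that each run has rank one. So the stratum is irreducible of dimension $n-|T|+\beta$. This is at most $n+1$, with equality exactly when $T$ is a sparse subset of $\{2,\dots,n-1\}$.

The zero set of $\mathcal G_S$ is the union of the strata with $T\supseteq S$. It is cut out by $n-1$ equations, so all its components have dimension at least $n+1$. Hence $Y_S$ has pure codimension $n-1$, with one component $Z_T$ for each sparse $T\supseteq S$.

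We have $Z_\emptyset=Z$. Every $Z_T$ contains the point $([1:0:\dots:0],0)$, so $q$ does not vanish identically on any $Z_T$.

*Step 2: primitivity.* By Step 1, $Y_S\cap\{q=0\}$ has dimension $\dim W-1$ in every characteristic. So $\rho_S$ is nonzero modulo every prime, and hence is primitive.

*Step 3: the divisor.* Work over $\mathbb C$ at a general point of $Z_T$. For $j\in T$, the columns $c_{j-1}$ and $c_{j+1}$ belong to different runs, so they are independent. Thus $(M_{j-1},M_j)=(x_j,y_j)$ as ideals in the local ring.

It follows that the multiplicity of $Y_S$ along $Z_T$ is the same for all $S\subseteq T$. For $T=\emptyset$ it is 1, since the $M_i$ are independent linear forms in $y$ when all $x_i\ne0$. Since $\sum_{S\subseteq T}(-1)^{|S|}=0$ for $T\ne\emptyset$, we obtain

$$\sum_S(-1)^{|S|}[Y_S]=[Z].$$

Intersect with the divisor $q=0$ and push forward to $W$. The divisor formula and Lemma 6 give

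$$\operatorname{div}R=\pi_*[Z|_Q]=[\mathcal I].$$

So $R$ is a polynomial. By Step 2 and Gauss's lemma, it is integral and primitive.

*Step 4: the sign.* For general real forms $G_1,\dots,G_{n-1}$, the Poisson formula gives

$$\operatorname{Res}(G,q)=\operatorname{Res}(\bar G)^2\prod q(\xi,1).$$

Real solutions contribute positive factors, and the other solutions come in conjugate pairs. By continuity, $\operatorname{Res}(G,q)\ge0$ for all real $G$. Hence every $\rho_S$, and therefore $R$, is nonnegative at real points. ∎

*Proof of Theorem 1.* If $\operatorname{Res}(F)\ne0$, then $\psi_F(0)\neq0$, so (3) holds. If also $F\notin\mathcal I$, then (3) gives $L(F)\ne0$. Since $\operatorname{Res}$ is irreducible, Lemmas 6 and 7 imply

$$L=c\,R^\kappa\operatorname{Res}^{\,a}\qquad\text{for some }c\in\mathbb Q^*,\ a\ge0.$$

To find $a$ and $c$ we use diagonal systems, as in [S1]. Let $L_n(a_1,\dots,a_n)$ be the value of $L$ at $(a_ix_i^d)_i$. For $n=1$, the right side of (2) equals 1, and we set $L_1=1$.

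The resultant of a diagonal system is $(a_1\cdots a_n)^{d^{n-1}}$. The $i$th coordinate of a fixed point is either 0 or a $k$th root of $1/a_i$. Exactly $d^{n-1}$ eigenlines have nonzero last coordinate. For each of them, $a_n^e\,q(\xi)^\kappa\to1$ as $a_n\to0$. The remaining eigenlines are those of the diagonal system in $n-1$ variables. So (2) gives

$$L_n(a_1,\dots,a_{n-1},0)=(a_1\cdots a_{n-1})^{ekd^{n-2}}L_{n-1}(a_1,\dots,a_{n-1}).$$

The exponent is even. By induction, the left side has a monomial with coefficient 1, and it is positive at some real point.

Since $\operatorname{Res}$ vanishes when $a_n=0$, we get $a=0$. Since $L$ and $R$ are both primitive, $c=\pm1$. Since $R\ge0$ at real points and $L$ takes a positive value, $c=1$. Thus

$$L=R^\kappa.$$

This proves (b), because $N=1+d+\dots+d^{n-1}$ is odd when $m$ is odd.

The polynomial $\psi$ is homogeneous of degree $end^{n-1}$ in $(F,t)$. Therefore

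$$\deg R=\frac{2(nd^{n-1}-N)}{k}=2\sum_{i=1}^{n-1}i\,d^{i-1}.$$

Together with Lemmas 6 and 7, this proves (a).

If $R(F)\neq0$, then $F$ is regular. It also has finitely many eigenlines, because every projective curve meets $Q$. Comparing the extreme coefficients of (3) proves (c). ∎

## 4. Proof of Theorem 2

Put $r=n-1$. Let $\Sigma\subset W$ be the set of systems with infinitely many eigenlines. It is defined over $\mathbb Q$. It is closed, by semicontinuity of fibre dimension for the proper map $Z\to W$.

**Lines.** Let $\Sigma_1\subseteq\Sigma$ be the set of $F$ for which some line of $\mathbb P^r$ consists of eigenlines. For the line $x_3=\dots=x_n=0$, the condition is that $F_3,\dots,F_n$ and $M_1$ vanish on it. This imposes

$$(r-1)(d+1)+(d+2)=r(k+2)+1$$

independent linear conditions.

Lines form a family of dimension $2(r-1)$. So the variety of pairs (line, $F$) is irreducible of dimension $\dim W-(rk+3)$. The system $(0,0,x_3^d,\dots,x_n^d)$ has exactly one such line, so the projection to $W$ is generically finite onto its image. Hence $\operatorname{codim}\Sigma_1=rk+3$.

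**Other curves.** We follow Tseng's idea [T] of sorting curves by their span and imposing the equations one at a time.

Choose $F\in\Sigma$ whose coefficients generate a field of transcendence degree $\dim\Sigma$ over $\mathbb Q$. Let $C$ be an irreducible curve of eigenlines of $F$, with span $\Lambda\cong\mathbb P^b$. If $b=1$, then $F\in\Sigma_1$. As $\Sigma_1$ is defined over $\mathbb Q$, we get $\dim\Sigma\le\dim\Sigma_1$ and are done. So assume $b\ge2$.

The restrictions of forms of degree $d$ to $C$ span a space of dimension at least $bd+1$. Indeed, linear forms have $b+1$ distinct orders of vanishing at a smooth point of $C$. Sums of $d$ of these orders take at least $bd+1$ values.

The space $\Lambda$ is defined over an algebraically closed field $K_0\subset\mathbb C$ of transcendence degree at most $(b+1)(r-b)$. Conjugating by an element of $GL_n(K_0)$ does not change the field $K_0(F)$. So we may assume $\Lambda=\{x_{b+2}=\dots=x_n=0\}$. Let $K_j$ be the algebraic closure in $\mathbb C$ of the field generated over $K_0$ by the coefficients of $F_1,\dots,F_j$.

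Work in the chart $x_1=1$ of $\Lambda$, which meets $C$. Put $V_1=\mathbb A^b$. For $j=2,\dots,n$, choose an irreducible component $V_j$ of

$$V_{j-1}\cap\{F_j=x_jF_1\}$$

that contains $C\cap\mathbb A^b$. Then $V_j$ is defined over $K_j$.

The dimension can drop in at most $b-1$ of these $r$ steps. So $V_j=V_{j-1}$ for at least $r-b+1$ indices $j$. For each such $j$ we have $F_j=x_jF_1$ on $V_{j-1}$. This is a system of inhomogeneous linear equations over $K_{j-1}$ for the coefficients of $F_j$. Its rank is at least $bd+1$, because $V_{j-1}$ contains $C\cap\mathbb A^b$.

Adding the transcendence degrees in the tower $\mathbb Q\subset K_0\subset\dots\subset K_n$ gives

$$\operatorname{codim}\Sigma\ \ge\ (r-b+1)(bd+1)-(b+1)(r-b)\ =\ (r-b+1)bk+b+1.$$

Now $(r-b+1)b=r+(b-1)(r-b)\ge r$ and $b+1\ge3$. So the right side is at least $rk+3$. ∎

## 5. A product formula for critical values

Let $X\subseteq\mathbb P(V)$ be a smooth irreducible projective variety of positive dimension. Let $g$ be a nonzero section of $\mathcal O_X(p)$, with $p\ge1$. Assume that

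$$\operatorname{div}g=\sum_{j=1}^sb_jD_j,\qquad b_j\ge1,$$

where the $D_j$ are smooth, possibly disconnected, and meet transversally.

Put $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=X$, and $b(J)=\sum_{j\in J}b_j$. As in §1, let $\Delta_J\in\mathbb C[V^*]$ be the product of the equations of those duals of components of $D_J$ that are hypersurfaces.

**Theorem 8.** For general $f\in V^*$, the function $f^p/g$ has finitely many critical points on $X\setminus\{fg=0\}$. Its values $\phi_1,\dots,\phi_\nu$ at these points satisfy

$$\phi_1\cdots\phi_\nu=c\prod_J\Delta_J(f)^{\,p-b(J)},\tag{4}$$

where $c\ne0$ does not depend on $f$. If $\nu>0$, then

$$\chi(f,\tau)=\prod_{b(J)>p}\Delta_J(f)^{\,b(J)-p}\cdot\prod_{i=1}^\nu(\tau-\phi_i)$$

is an irreducible polynomial in $(f,\tau)$. Its constant term in $\tau$ is $(-1)^\nu c\prod_{b(J)<p}\Delta_J^{\,p-b(J)}$.

The transversal situation of [OS] corresponds to $p=2$, $s=1$, $b_1=1$. The variety $\Gamma$ below is a homogeneous version of one used by Kashiwara and Ginzburg to study characteristic cycles; see [G]. We need none of that theory.

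*Proof.* Put $w=\dim V$. Let $\Gamma\subset X\times V^*$ be the closure of

$$\Gamma^\circ=\{(x,f):\ g(x)\neq0,\ \ p\,df=f\,d\log g\ \text{ at }x\}.$$

The condition does not depend on the local frame of $\mathcal O(1)$. Since $X$ is embedded, $V^*$ surjects onto the 1-jets of $\mathcal O(1)$ at each point. So $\Gamma^\circ$ is a vector bundle of rank $w-\dim X$ over $\{g\neq0\}$.

Thus $\Gamma$ is irreducible of dimension $w$, and $\phi=f(x)^p/g(x)$ is a nonconstant rational function on it. The projection $\pi:\Gamma\to V^*$ is proper. Its general fibre is finite and avoids the subset $\{f(x)g(x)=0\}$, which has smaller dimension. So this fibre is the set of critical points in the statement.

For a component $E$ of some $D_J$, let $C_E$ be its conormal variety. It consists of the pairs $(x,f)$ with $x\in E$ and $f$ vanishing on the embedded tangent space of $E$ at $x$. It is irreducible of dimension $w-1$. We claim that, on $\Gamma$,

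$$\operatorname{div}\phi=\sum_J\ \sum_{E\text{ component of }D_J}(p-b(J))\,[C_E].\tag{5}$$

Fix $x^0\in X$ and let $J=\{j:x^0\in D_j\}$. Choose analytic coordinates $(u_j)_{j\in J},(y_l)$ at $x^0$ with $D_j=\{u_j=0\}$. Choose a frame of $\mathcal O(1)$ in which $g=\prod_{j\in J} u_j^{b_j}$. This is possible because a unit has a local $p$th root. In this frame put

$$z=f(x),\qquad \alpha_j=\partial z/\partial u_j,\qquad \eta_l=\partial z/\partial y_l.$$

By surjectivity on 1-jets, $(u,y,z,\alpha,\eta)$ is part of a coordinate system on $X\times V^*$. The equations

$$p\,u_j\alpha_j=b_jz\quad(j\in J),\qquad\eta=0\tag{6}$$

define $\Gamma^\circ$ where $g\ne0$. They therefore hold on $\Gamma$.

Suppose $(x^0,f)\in\Gamma$ and $f(x^0)g(x^0)=0$. Then (6) forces $z=0$ and $\eta=0$. This means that $(x^0,f)\in C_E$, where $E$ is the component of $D_J$ through $x^0$. So $\phi$ is a unit on $\Gamma$ outside the union of the $C_E$.

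Conversely, let $E$ be a component of $D_J$, and take a general point of $C_E$. Its base point lies on no further $D_j$, and all $\alpha_j$ are nonzero. Near this point, (6) defines the manifold

$$u_j=\frac{b_jz}{p\,\alpha_j},\qquad\eta=0,$$

on which $z$ is a coordinate. Its dense subset $z\ne0$ lies in $\Gamma^\circ$, so the manifold coincides locally with $\Gamma$. On it, $C_E=\{z=0\}$, and $\phi$ is a unit times $z^{p-b(J)}$. This proves (5).

We now use the biduality theorem [GKZ, Ch. 1]. If the dual $E^\vee$ is a hypersurface, then $C_E$ maps birationally onto the cone over $E^\vee$. Otherwise $\pi_*[C_E]=0$. Different $E$ have different duals, so the $\Delta_J$ are pairwise coprime.

If $\nu>0$, then $\pi_*\operatorname{div}\phi$ is the divisor of the field norm of $\phi$ [Fu, Prop. 1.4]. That norm is $\phi_1\cdots\phi_\nu$. If $\nu=0$, the same proposition gives $\pi_*\operatorname{div}\phi=0$. In both cases, pushing (5) forward proves (4).

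Assume $\nu>0$ and fix $\tau\in\mathbb C$. The function $\tau-\phi$ is regular outside the $C_E$, and its order along $C_E$ is at least $\min(0,p-b(J))$. Taking norms shows that $\chi(\cdot,\tau)$ has an effective divisor, so it is a polynomial. By interpolation in $\tau$, $\chi$ is a polynomial in $(f,\tau)$. Formula (4) gives its constant term.

The two extreme coefficients of $\chi$ are coprime. For irreducibility it therefore suffices to show that $\prod(\tau-\phi_i)$ is the minimal polynomial of $\phi$ over $\mathbb C(V^*)$. This holds if the $\phi_i$ are distinct as local functions of $f$.

Let $x^i(f)$ be the corresponding critical points. Because they are critical, the derivative of $\log\phi_i$ in a direction $\dot f$ is $p\,\dot f(x^i)/f(x^i)$. This linear form in $\dot f$ determines the point $x^i\in\mathbb P(V)$. Hence the $\phi_i$ are distinct. ∎

## 6. Proof of Theorem 3

Apply Theorem 8 to the Segre–Veronese variety $X$, with

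$$p=2,\qquad g=\prod_i q(v_i)^{\mu_i},\qquad b_i=\mu_i.$$

The divisors $\{q(v_i)=0\}$ are smooth and meet transversally. The space $V^*$ is the space of partially symmetric tensors, via $A\mapsto f_A$. Write $w=\dim V$ and $r=\dim X$.

We have $\nabla_{v_i}f_A=\mu_iA_i(v)$. So the critical point equations for $f_A^2/g$ are

$$A_i(v)=\frac{f_A(v)}{q(v_i)}\,v_i\qquad(1\le i\le s).$$

These are the singular value equations, and the critical values are the $\sigma^2$. The general fibre of $\Gamma$ avoids $f_A=0$, so no singular value is lost.

Everything is defined over $\mathbb Q$. We may therefore take each $\Delta_J$ to be a primitive integer polynomial, and then

$$P(A):=(\sigma_1\cdots\sigma_\nu)^2=c\prod_J\Delta_J(A)^{2-\sum_{j\in J}\mu_j},\qquad c\in\mathbb Q^*.\tag{7}$$

It remains to show that $c=1$.

**The sign of $c$.** Let $J\neq\emptyset$. By biduality, outside a subvariety of codimension at least 2 in $V^*$, a zero of $\Delta_J$ is tangent to $D_J$ at exactly one point. For a real tensor that point would be real, but $D_J$ has no real points.

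So the real zeros of $\Delta_J$ have real codimension at least 2, and their complement is connected. Thus $\Delta_J$ has constant sign on real tensors, and we choose it nonnegative. The remaining factor $\Delta_\emptyset$ occurs squared in (7).

For general real $A$, each real critical point has $f_A^2/g>0$, and the other critical points come in conjugate pairs. So $P(A)>0$, and hence $c>0$.

**A dimension count in characteristic $\ell$.** Let $\ell$ be any prime. Over $\overline{\mathbb F}_\ell$, consider

$$B=\{(v,A)\in X\times V^*:\ A_i(v)\wedge v_i=0\text{ for all }i,\ \ f_A(v)=0\}.$$

We claim that $\dim B\le w-1$.

For fixed $v$, the linear map $A\mapsto(A_i(v))_i$ has rank $r+1$. To see this, choose bases in which each $v_i$ is the first basis vector. The map then reads off the $1+\sum(n_i-1)$ independent entries of $A$ that have at most one index different from 1.

Let $J=\{j:q(v_j)=0\}$. The points $v$ with a given $J$ form a set of dimension at most $r-|J|$, since $q$ is a nonzero polynomial in every characteristic.

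On $B$ we have $A_i(v)=\lambda_iv_i$ and $\lambda_iq(v_i)=f_A(v)=0$. So $\lambda_i=0$ for $i\notin J$, and $(A_i(v))_i$ lies in a fixed space of dimension $|J|$. The fibre of $B$ over $v$ therefore has dimension at most $w-(r+1)+|J|$. Adding the two bounds proves the claim.

**No prime divides $c$.** Let the distinct entries of $A$ be algebraically independent over $\mathbb Q$, and put $K=\mathbb Q(A)$. Extend the $\ell$-adic Gauss valuation from $K$ to $\overline K$. The reduction $\bar A$ has algebraically independent entries over $\mathbb F_\ell$.

Take any critical point $v$ over $\overline K$. Scale each $v_i$ so that it is integral with nonzero reduction. The equations $A_i(v)\wedge v_i=0$ have integer coefficients, so they persist after reduction.

By the claim, the image of $B$ in $V^*$ is a proper closed subset defined over $\overline{\mathbb F}_\ell$. It cannot contain $\bar A$. Hence $f_{\bar A}(\bar v)\ne0$. Writing $\bar A_i(\bar v)=\bar\lambda_i\bar v_i$, we have $f_{\bar A}(\bar v)=\bar\lambda_i\,q(\bar v_i)$. So every $q(\bar v_i)$ is nonzero as well.

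Thus each $\sigma^2=f_A(v)^2/g(v)$ is a unit for the valuation, and so is $P(A)$. The primitive polynomials $\Delta_J(A)$ are also units. By (7), $c$ is an $\ell$-adic unit. This holds for every prime $\ell$, and $c>0$, so $c=1$. ∎

The ED polynomial of the dual of the Segre–Veronese variety is the irreducible relation between $A$ and $\sigma^2$ [OS, S2]. Theorem 8 now gives both of its extreme coefficients.

**Corollary 9.** In every format, up to a common scalar, the highest and lowest coefficients of this ED polynomial are

$$\prod_{J:\ \mu(J)>2}\Delta_J^{\,\mu(J)-2}\qquad\text{and}\qquad(-1)^\nu\,\Delta_\emptyset^2\prod_{j:\ \mu_j=1}\Delta_{\{j\}},$$

where $\mu(J)=\sum_{j\in J}\mu_j$.

For example, a general $3\times3\times3$ tensor has $\nu=37$ [FO], and

$$(\sigma_1\cdots\sigma_{37})^2=\frac{\operatorname{Det}^2\,\Delta_{\{1\}}\Delta_{\{2\}}\Delta_{\{3\}}}{\Delta_{\{1,2,3\}}}.$$
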